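\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue,urlcolor=red]{hyperref}

\newcommand{\F}{\mathbf{F}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\sK}{\mathcal{K}}
\newcommand{\sO}{\mathcal{O}}
\newcommand{\sX}{\mathcal{X}}
\newcommand{\by}[1]{\overset{#1}{\longrightarrow}}
\newcommand{\iso}{\by{\sim}}
\newcommand{\colim}{\varinjlim}
\newcommand{\et}{{\operatorname{\acute{e}t}}}
\newcommand{\ind}{{\operatorname{ind}}}
\newcommand{\crys}{{\operatorname{crys}}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Br}{\operatorname{Br}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\dlog}{\operatorname{dlog}}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{cor}{Corollary}
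\theoremstyle{remark}
\newtheorem{rk}{Remark}

\begin{document}

\title[Torsion in indecomposable $(2,1)$-cycles]{Torsion in indecomposable $(2,1)$-cycles: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Kahn's theorem computing the torsion of the group of indecomposable $(2,1)$-cycles on a smooth projective variety over an algebraically closed field. Away from the characteristic, one weight lemma is applied twice. At the characteristic, we restrict a differential form to the closed fibres of a model.
\end{abstract}
\maketitle

\section*{Introduction}

Fix an algebraically closed field $k$, of exponential characteristic $p$, and a connected smooth projective $k$-variety $X$. The product in motivic cohomology gives a map
\[\theta:\Pic(X)\otimes k^*\to H^3(X,\Z(2))\simeq CH^2(X,1)\simeq H^1(X,\sK_2).\]
We denote its kernel by $N$, its image by $D$ and its cokernel by $H^3_\ind(X,\Z(2))$. These last two are the groups of \emph{decomposable} and \emph{indecomposable} $(2,1)$-cycles.

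If $A$ is an abelian group, ${}_mA$, $A\{l\}$ and $A\{p'\}$ stand for its $m$-torsion, its $l$-primary torsion and its prime-to-$p$ torsion. For a prime $l$, put $\mu_{l^\infty}=k^*\{l\}$ and
\[H^2(X,\Q_l/\Z_l(2))=
\begin{cases}
\colim_s H^2_\et(X,\mu_{l^s}^{\otimes 2})&\text{if $l\ne p$}\\
\colim_s H^0_\et(X,\nu_s(2))&\text{if $l=p$,}
\end{cases}\]
where $\nu_s(2)=W_s\Omega^2_{\log}$. Let $\Br(X)=H^2_\et(X,\G_m)$. Its twist $\Br(X)\{p'\}(1)$ is the direct sum of the groups $\Br(X)\{l\}(1)=\colim_s {}_{l^s}\Br(X)\otimes\mu_{l^s}$ for $l\ne p$.

\begin{thm}[{Kahn \cite[Th. 1]{kahn}}]\label{t1}
The Bockstein homomorphism induces natural isomorphisms
\begin{align*}
\beta':\Br(X)\{p'\}(1)&\iso H^3_\ind(X,\Z(2))\{p'\}\\
\beta_p:H^2(X,\Q_p/\Z_p(2))&\iso H^3_\ind(X,\Z(2))\{p\}\qquad (p>1).
\end{align*}
\end{thm}

Our purpose is to simplify the proof. The theorem follows formally (Section \ref{s1}) from:

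\begin{prop}\label{p1}
For every prime $l$, equal to $p$ or not:\\
a) $H^2(X,\Z(2))\otimes\Q_l/\Z_l=0$.\\
b) $D\{l\}=\theta(\Pic(X)\otimes\mu_{l^\infty})$. In particular, $D\{p\}=0$ if $p>1$.
\end{prop}

Part a) goes back to Colliot-Th\'el\`ene--Raskind \cite[Th. 1.8]{ctr}, who followed a method of Bloch \cite{bloch}, and to Gros--Suwa \cite{gs} for $l=p$. Generalisations are in \cite[Prop. 1]{kahn}, \cite[Th. 1.1]{geisser} and \cite[App. C]{cts}. We reprove it, since it comes out of the same argument as b).

For $l\ne p$, Kahn obtains b) by a weight argument on the $l$-adic completion of $N$ (\cite[Prop. 2]{kahn}; compare \cite[Rk. 2.13]{ctr}). To set it up he uses the absence of $l$-torsion in $N$ \cite[2.7]{ctr}, a diagram of Tate modules, and a Galois-equivariant splitting of $H^2_\et(X,\Q_l(2))$ provided by the hard Lefschetz and Hodge index theorems. We keep his idea of applying weights to $N$, but work with $N\otimes\Q_l/\Z_l$. This group is visibly a subquotient of $H^2(X,\Q_l/\Z_l(2))$, and a polynomial in Frobenius which kills a module kills its subquotients. So none of those preparations is needed, and a single lemma gives both a) and b) (Section \ref{s2}). The only deep inputs in this case are the Merkurjev--Suslin theorem and \cite{weil}.

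For $l=p$, the proof in \cite{kahn} rests on the Galois action on logarithmic Hodge--Witt cohomology over finitely generated fields \cite[II.2.3]{gs} and on the structure theory of Illusie--Raynaud \cite{ir}. We use instead that a relative $2$-form vanishes as soon as it vanishes on all closed fibres, so that de Rham--Witt cohomology enters only over finite fields (Section \ref{s3}). Here again a) and b) are proven together. The argument also covers a point which is passed over in \cite{kahn}: see Remark \ref{r1}.

As a by-product, the structure of $N$ is now a consequence of the proof (Section \ref{s4}):

\begin{cor}[{cf. \cite[Prop. 2]{kahn}}]\label{c1}
The group $N$ is uniquely divisible.
\end{cor}

\section{Proof of Theorem \ref{t1}}\label{s1}

We first list the general facts on motivic cohomology that will be used; see \cite{mvw} and the survey in \cite[\S 2]{cycle}. Let $Y$ be a smooth scheme over a field.

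\smallskip
(M1) Motivic cohomology is contravariant, has products, and takes filtered inverse limits with affine transition maps to direct limits. One has $H^1(Y,\Z(1))=\sO(Y)^*$ and $H^2(Y,\Z(1))=\Pic(Y)$. For $m\ge1$ there is a natural exact sequence
\begin{equation}\label{eq1}
0\to H^2(Y,\Z(2))/m\to H^2(Y,\Z/m(2))\by{\partial}{}_mH^3(Y,\Z(2))\to 0.
\end{equation}
Bockstein maps commute up to sign with products by integral classes.

\smallskip
(M2) If $m$ is invertible on $Y$, the multiplicative comparison map $H^i(Y,\Z/m(n))\to H^i_\et(Y,\mu_m^{\otimes n})$ is bijective for $i\le n\le 2$ (Merkurjev--Suslin \cite{ms}; see \cite{gl2} for this form).

\smallskip
(M3) In characteristic $p>1$, let $\nu_s(2)\subset W_s\Omega^2_Y$ be the \'etale subsheaf generated by the forms $\dlog[f]\dlog[g]$, for $f,g$ units. The rule $f\cdot g\mapsto\dlog[f]\dlog[g]$ identifies the \'etale sheaf $\mathcal{H}^2(\Z/p^s(2))$ with $\nu_s(2)$ and induces an isomorphism
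\[H^2(Y,\Z/p^s(2))\iso H^0_\et(Y,\nu_s(2))\]
(Bloch--Gabber--Kato \cite[\S2]{bk}, Geisser--Levine \cite[\S 8]{gl1}). It commutes with pull-backs and with change of $s$, as one sees on the local generators. In particular, $H^2(Y,\Z/p(2))$ is functorially a subgroup of $H^0(Y,\Omega^2_{Y/\F_p})$.

\smallskip
Fix a prime $l$ and set $H=H^2(X,\Q_l/\Z_l(2))$. By (M2) and (M3), the direct limit of \eqref{eq1} over the powers of $l$ reads
\begin{equation}\label{eq2}
0\to H^2(X,\Z(2))\otimes\Q_l/\Z_l\to H\by{\partial}H^3(X,\Z(2))\{l\}\to 0.
\end{equation}

Since $k^*$ is divisible, so are $\Pic(X)\otimes k^*$ and $D$; their tensor products with $\Q_l/\Z_l$ are therefore $0$. As $\Tor(A,\Q_l/\Z_l)=A\{l\}$ for any $A$, the definitions of $N$ and $D$ give two exact sequences
\begin{gather}
(\Pic(X)\otimes k^*)\{l\}\by{\theta}D\{l\}\to N\otimes\Q_l/\Z_l\to 0\label{eq3}\\
0\to D\{l\}\to H^3(X,\Z(2))\{l\}\to H^3_\ind(X,\Z(2))\{l\}\to 0.\label{eq4}
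\end{gather}

Now grant Proposition \ref{p1}. By a), the map $\partial$ of \eqref{eq2} is bijective. If $l=p$, then $D\{p\}=0$ by b), and \eqref{eq4} yields the isomorphism $\beta_p$.

If $l\ne p$, the Kummer sequence, twisted once, gives an exact sequence
\begin{equation}\label{eq5}
0\to\Pic(X)\otimes\mu_{l^\infty}\by{\kappa}H\to\Br(X)\{l\}(1)\to 0.
\end{equation}
Here $\kappa(L\otimes\zeta)$ is the product of $L\in H^2(X,\Z(1))$ and $\zeta\in H^0(X,\Z/l^s(1))=\mu_{l^s}$. The Bockstein of $\zeta$ is $\zeta$ itself, viewed in $H^1(X,\Z(1))=k^*$, so that $\partial\kappa=\pm\theta$ on $\Pic(X)\otimes\mu_{l^\infty}$. By b), the isomorphism $\partial$ thus carries the image of $\kappa$ onto $D\{l\}$. Comparing \eqref{eq4} and \eqref{eq5}, we get
\[\Br(X)\{l\}(1)\iso H^3_\ind(X,\Z(2))\{l\},\]
and $\beta'$ is the sum of these maps. Both $\beta'$ and $\beta_p$ are induced by $\partial$, hence are natural; they are the maps of \cite{kahn}.\qed

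\section{Proof of Proposition \ref{p1} away from the characteristic}\label{s2}

Let $l\ne p$. By (M1), both assertions pass to filtered unions of algebraically closed fields. So we may assume that $X=X_0\otimes_{k_0}k$, where $k_0$ is a finitely generated field with algebraic closure $k$. The profinite group $G=\Aut(k/k_0)$ then acts on the scheme $X$, and the sequences \eqref{eq2} and \eqref{eq3} are $G$-equivariant.

A $G$-module is \emph{discrete} if each of its elements has an open stabiliser. By (M1), this is the case for $H^2(X,\Z(2))$ and $\Pic(X)\otimes k^*$, hence also for $N$.

The next lemma is the weight argument of \cite{bloch,ctr}, stated so as to apply to subquotients. For its use with divisible coefficients, compare \cite[App. C]{cts}.

\begin{lemma}\label{l1}
Let $M$ be a discrete $G$-module. If the $G$-module $M\otimes\Q_l/\Z_l$ is isomorphic to a subquotient of $H$, then it is $0$.
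\end{lemma}

\begin{proof}
Let $x\in M$. After a finite extension of $k_0$, we may assume that $G$ fixes $x$. Then $x\otimes\Q_l/\Z_l$ is a divisible subgroup of $M\otimes\Q_l/\Z_l$ with trivial $G$-action. We must show that it vanishes.

Extend $X_0$ to a smooth projective scheme over a normal integral scheme $S$ of finite type over $\Z[1/l]$, with function field $k_0$. Let $\varphi\in G$ be a geometric Frobenius element at a closed point of $S$, with residue field $\F_q$. By smooth and proper base change and Deligne's theorem \cite[Th. 1.6]{weil}, the eigenvalues of $\varphi$ on $H^2_\et(X,\Q_l(2))$ are algebraic numbers of complex absolute value $q^{-1}$. Its characteristic polynomial $P\in\Z_l[T]$ therefore satisfies $P(1)\ne0$.

The cokernel of $H^2_\et(X,\Q_l(2))\to H$ is the torsion subgroup of $H^3_\et(X,\Z_l(2))$, which has finite order $e$. So $eP(\varphi)$ kills $H$, hence also $M\otimes\Q_l/\Z_l$. Thus the divisible group $x\otimes\Q_l/\Z_l$ is killed by the nonzero $l$-adic integer $eP(1)$, and it is $0$.
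\end{proof}

By \eqref{eq2}, the lemma applies to $M=H^2(X,\Z(2))$. This proves a).

It also applies to $M=N$. Indeed, $N\otimes\Q_l/\Z_l$ is a quotient of $D\{l\}$ by \eqref{eq3}, and $D\{l\}$ is a submodule of $H^3(X,\Z(2))\{l\}$, which is a quotient of $H$ by \eqref{eq2}. Hence $N\otimes\Q_l/\Z_l=0$, and \eqref{eq3} shows that $(\Pic(X)\otimes k^*)\{l\}$ maps onto $D\{l\}$.

Finally, $l$ acts bijectively on $k^*/\mu_{l^\infty}$, hence on $\Pic(X)\otimes(k^*/\mu_{l^\infty})$. The latter group thus has no $l$-torsion, and by right exactness of the tensor product the map
\begin{equation}\label{eq6}
\Pic(X)\otimes\mu_{l^\infty}\to(\Pic(X)\otimes k^*)\{l\}
\end{equation}
is surjective. This proves b).\qed

\section{Proof of Proposition \ref{p1} at the characteristic}\label{s3}

Let $l=p>1$. We begin over a finite field, with the usual $p$-adic weight argument (compare \cite{css} and \cite[Ch. II]{gs}).

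\begin{lemma}\label{l2}
Let $Y$ be smooth, projective and geometrically connected over $\F_q$, with $q$ a power of $p$. Then $\partial:H^2(Y,\Z/p(2))\to H^3(Y,\Z(2))$ is injective.
\end{lemma}

\begin{proof}
By \eqref{eq1}, we have to show that any $\alpha\in H^2(Y,\Z(2))$ has image $0$ in $H^2(Y,\Z/p(2))$. By (M3), the reductions of $\alpha$ modulo the $p^s$ define an element
\[\gamma=(\gamma_s)\in\varprojlim H^0(Y,W_s\Omega^2_Y)=H^0(Y,W\Omega^2_Y).\]
Let $\Phi$ be the $q$-th power Frobenius endomorphism of $Y$. Each $\gamma_s$ is \'etale locally a sum of forms $\dlog[f]\dlog[g]$, and $\Phi^*\dlog[f]=q\dlog[f]$. Hence $\Phi^*\gamma=q^2\gamma$.

By Illusie \cite[Ch. II, Cor. 2.17 and Th. 3.2]{drW}, the group $H^0(Y,W\Omega^2_Y)$ is torsion-free, and the slope spectral sequence
\[E_1^{i,j}=H^j(Y,W\Omega^i_Y)\Rightarrow H^{i+j}_\crys(Y/W)\]
degenerates at $E_1$ after tensoring with $\Q$. So $H^0(Y,W\Omega^2_Y)$ embeds $\Phi^*$-equivariantly in $H^2_\crys(Y/W)\otimes\Q$. By Katz--Messing \cite[Th. 1]{km}, the eigenvalues of $\Phi^*$ on this space are those on $l'$-adic $H^2$ for $l'\ne p$, so they have complex absolute value $q$. Thus $q^2$ is not one of them. It follows that $\gamma=0$, and in particular $\gamma_1=0$.
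\end{proof}

\begin{lemma}\label{l3}
Let $\omega\in H^2(X,\Z/p(2))$. If $\partial\omega\in D$, then $\omega=0$.
\end{lemma}

\begin{proof}
Write $\partial\omega=\sum L_i\cdot a_i$, with $L_i\in\Pic(X)$ and $a_i\in k^*$. Since $\F_p$ is perfect, $k$ is the filtered union of its smooth $\F_p$-subalgebras $R$. By (M1), we can choose $R$ such that:
\begin{itemize}
\item $X=\sX\otimes_Rk$, where $\sX\to S=\Spec R$ is smooth and projective with geometrically connected fibres;
\item the $a_i$ lie in $R^*$, and $\omega$ and the $L_i$ come from classes $\tilde\omega$ and $\tilde L_i$ on $\sX$;
\item $\partial\tilde\omega=\sum\tilde L_i\cdot a_i$ in $H^3(\sX,\Z(2))$.
\end{itemize}

Let $t$ be a closed point of $S$, with residue field $\F_q$ and fibre $Y$. In $H^3(Y,\Z(2))$ we have
\[\partial(\tilde\omega|_Y)=\sum\tilde L_i|_Y\cdot a_i(t).\]
The left side is killed by $p$. The right side is killed by $q-1$, because $a_i(t)\in\F_q^*$. So both are $0$, and $\tilde\omega|_Y=0$ by Lemma \ref{l2}.

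Now view $\tilde\omega$ as a $2$-form on $\sX$ by (M3), and let $\bar\omega$ be its image in $H^0(\sX,\Omega^2_{\sX/S})$. On each closed fibre $Y$, it restricts to the section $\tilde\omega|_Y=0$ of $\Omega^2_{Y/\F_q}=\Omega^2_{Y/\F_p}$. Thus $\bar\omega$ is a section of a vector bundle on a reduced $\F_p$-scheme of finite type which vanishes at every closed point. Hence $\bar\omega=0$. Since $k$ is perfect, $\Omega^2_{X/k}=\Omega^2_{X/\F_p}$, and the pull-back of $\bar\omega$ to $X$ is the form attached to $\omega$. So $\omega=0$ by (M3).
\end{proof}

Consider \eqref{eq1} for $X$ and $m=p$. By Lemma \ref{l3}, $\partial$ is injective, so $H^2(X,\Z(2))$ is $p$-divisible. This proves a). Any $x\in{}_pD$ is of the form $\partial\omega$, so $x=0$ by the same lemma. This proves b), and completes the proof of Proposition \ref{p1} and of Theorem \ref{t1}.\qed

\begin{rk}\label{r1}
At the end of \cite[\S1]{kahn}, the bijectivity of
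\[H^3(X,\Z(2))\{p\}\to H^3_\ind(X,\Z(2))\{p\}\]
is deduced from the unique $p$-divisibility of $\Pic(X)\otimes k^*$. This gives surjectivity. Injectivity amounts to $D\{p\}=0$ by \eqref{eq4}, and this is not formal, as a quotient of a uniquely $p$-divisible group may have $p$-torsion. Lemma \ref{l3} supplies the required argument.
\end{rk}

\section{The kernel of $\theta$}\label{s4}

We prove Corollary \ref{c1}. Let $l\ne p$. The map \eqref{eq6} is surjective over any $k$, so an element of $N\{l\}$ comes from some $z\in\Pic(X)\otimes\mu_{l^\infty}$. Then $\partial\kappa(z)=0$, and $z=0$ because $\partial$ and $\kappa$ are injective. If $p>1$, we also have $N\{p\}=0$, since $p$ acts bijectively on $\Pic(X)\otimes k^*$. So $N$ is torsion-free.

On the other hand, Proposition \ref{p1} b) and \eqref{eq3} give $N\otimes\Q_l/\Z_l=0$ for every prime $l$. Hence $N\iso N\otimes\Q$.\qed

\end{document}
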